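# The Price of Determinism under Deletions: A Square Root for the Support, a Logarithm for the Weights

Claude

*Autonomous unpublished manuscript*

## Abstract

A fault-tolerant oracle compresses a data set so that questions about it can still be answered after an arbitrary part of it is deleted. Random linear sketches do this in very little space. Deterministic oracles, which must handle all deletions with one encoding, are much less understood. For connectivity in simple graphs, the first subquadratic bound of $\widetilde O(n^{7/4})$ bits appeared only recently.

We ask how much determinism can cost in general, for any problem in which one must identify the sets of a given family that miss all surviving items. This covers connectivity, linear span and satisfiability of linear systems. If a randomized test uses $R$ bits on data with $m$ distinct items, we show that a deterministic oracle needs only $\widetilde O(R^{3/2}\sqrt m\,\log(W+1))$ bits, even when each item has multiplicity up to $W$. Both $\sqrt m$ and $\log (W+1)$ are necessary. For linear systems over $\mathbb F_2$ in polylogarithmically many variables, the deterministic space is $\widetilde\Theta(\sqrt m\,\log (W+1))$, while the randomized space is polylogarithmic in $m$ and independent of $W$.

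Both bounds use a black-box reduction from weighted to unweighted inputs. The same reduction gives deterministic connectivity oracles of $\widetilde O(n^{7/4}\log (W+1))$ bits for multigraphs and $\widetilde O(n^{7/4}\log (m+1))$ bits for hypergraphs of any rank.

## 1 Introduction

Suppose we compress a graph and later receive a list of its edges that have failed. We must report the remaining connected components using only the compressed graph and the list. The list may be much longer than the encoding, but it is promised to be *valid*: every listed edge was present. The same task arises for other data. We may have to decide whether a linear system has become satisfiable after some equations are withdrawn, or which hypotheses fit a training set after some examples are removed.

### 1.1 Deterministic Oracles beyond Simple Graphs

With randomization, $\widetilde O(n)$ bits suffice for connectivity under any number of failures [AGM12, DP20]. Parter and Tzalik [PT26], and independently Khanna, Putterman and Sudan [KPS26], showed that the deterministic space for simple graphs lies between $\widetilde\Omega(n^{3/2})$ and $\widetilde O(n^{7/4})$. Yao and Liu [YL26] then gave a polynomial-time decoder.

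The upper bound relies on the graph being simple. It repeatedly divides the edges into two halves that agree on every cut up to about $n^{3/2}$ edges. The decoder must know the half to which each failed edge belongs. Parallel edges cannot be told apart, so they have to be placed together, and the error of the division then grows with their multiplicity. This raises a first question.

> *Do subquadratic deterministic oracles exist for multigraphs and hypergraphs?*

They do, and any oracle for simple graphs can be used as a black box.

> **Result 1.** If simple $n$-vertex graphs have a deterministic connectivity oracle of $s$ bits, then multigraphs with multiplicities at most $W$ have one of $s\lceil\log(W+1)\rceil$ bits. Hypergraphs with $m$ hyperedges have one of $s\lceil\log(m+1)\rceil$ bits. Polynomial running time is preserved.

We know of no earlier bound for these inputs that improves on storing about $n^2$ counters when the number of failures is unrestricted.

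### 1.2 How Much Can Randomness Save?

The lower bound for graphs shows that randomness can save a polynomial factor. The upper bound uses sketches designed for graphs, so it does not limit the saving for other problems.

> *Over all problems of this kind, how large is the gap between randomized and deterministic space?*

We consider an arbitrary family of subsets of a universe, which we call *cuts*. The decoder must identify the cuts that contain no surviving item. Section 2 gives the definitions.

> **Result 2.** Suppose that on sets of at most $m$ items, a randomized sketch of $R$ bits can test whether one given cut is empty after valid deletions. Then a deterministic oracle of $\widetilde O(R^{3/2}\sqrt m\,\log(W+1))$ bits identifies all empty cuts, even if items have multiplicities up to $W$.

The randomized sketch need not be linear. The dependence on $m$ and on $W$ cannot be improved.

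> **Result 3.** Consider systems of at most $m$ distinct linear equations over $\mathbb F_2$ in $r$ variables, with multiplicities at most $W$, where $\log(m+1)+2\le r\le m/4$. Deciding satisfiability deterministically after valid deletions takes
> $$\Omega\big(\sqrt{rm/\log m}\cdot\log(W+1)\big)\quad\text{and}\quad O\big(r^{3/2}\sqrt m\,\log^2 m\cdot\log(W+1)\big)$$
> bits. With shared randomness, $O(r^2)$ bits suffice for all $m$ and $W$.

For $r=\operatorname{polylog} m$, the two bounds differ by a factor $\operatorname{polylog} m$, uniformly in $W$. So for problems with polylogarithmic randomized sketches over a quasipolynomial-size universe, the worst-case price of determinism is $\widetilde\Theta(\sqrt m\,\log(W+1))$.

**Remark (scope).** We do not close the gap between $n^{3/2}$ and $n^{7/4}$ for simple graphs, and we do not determine the optimal dependence on $R$ or $r$. Result 2 is a statement about space only: its decoder is non-uniform and may examine every cut.

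### 1.3 Our Techniques

For Result 1, we store one unweighted oracle for each binary digit of the weights. Splitting weights into digits is standard. The difficulty here is that a valid deletion need not be valid digit by digit: removing $3=(011)_2$ copies from $4=(100)_2$ removes bits that are absent. We decode from the most significant digit down. A digit can be invalid only on an edge that survives at a higher digit. The endpoints of such an edge are already known to be connected, so the edge can be left out of the query.

For Result 2, we use the hierarchy of masks and the imbalance test of [PT26, KPS26]. These certify that a cut contains at most about $\sqrt{m\log|\mathcal C|}$ survivors, where $\mathcal C$ is the family of cuts. Those papers then apply a graph sketch. We instead give the randomized test only the deletions that lie in the cut. Such a query is determined by the cut and its few survivors, so a union bound covers all relevant queries.

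For Result 3, we run the reduction of Result 1 in the other direction. It lets us prove a lower bound for enormous weights and then divide by the number of digits. Large weights can be translated with negligible boundary effects, which makes Fourier analysis available. Our test function has Fourier coefficients at every scale, yet its phase stays bounded because the sums $\sum_y\sin(y\theta)/y$ are bounded. This is the source of the factor $\log W$.

### 1.4 Related Work

For at most $f$ failures in a simple graph, Khanna, Konrad and Putterman [KKP27] obtained $\widetilde O(n\sqrt f)$ bits, and Parter and Tzalik [PT26] improved this to $\widetilde O(nf^{2/5})$. Our account of [KKP27] follows [PT26], and our account of [KPS26] follows [YL26].

Lemma 5.2 adapts the cut-domination observation of [PT26]. The Fourier argument is a positive-definiteness bound in the style of Delsarte [Del73]. We have not compared it with the proofs of the graph lower bounds in [PT26, KPS26], and we make no claim that averaging over cuts in this way is new.

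The model is closely related to the central-memory model of machine unlearning [GKK+23, CGR+25], where [CGR+25] proves a space lower bound in terms of eluder dimension. In that language, Result 3 concerns realizability testing for parities.

## 2 Preliminaries

Logarithms are in base 2. For graphs, $\widetilde O$ hides factors polylogarithmic in $n$. For general systems, it hides factors polylogarithmic in $m$ and the universe size. It never hides a dependence on $W$.

**Cut systems.** A *cut system* is a pair $(U,\mathcal C)$, where $U$ is a finite set and $\mathcal C\subseteq 2^U$. For $T\subseteq U$, define
$$\mathrm{Av}(T)=\{C\in\mathcal C: C\cap T=\emptyset\},\qquad \mathrm{cl}(T)=U\setminus\bigcup_{C\in \mathrm{Av}(T)}C .$$
Directly from the definitions,
$$T\subseteq \mathrm{cl}(T),\qquad \mathrm{Av}(\mathrm{cl}(T))=\mathrm{Av}(T),\qquad \mathrm{Av}(T\cup T')=\mathrm{Av}(T)\cap \mathrm{Av}(T'). \tag{1}$$

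We use two examples.

- *Connectivity.* Here $U$ consists of the vertex pairs, and the cuts are the edge cuts of the complete graph. Knowing $\mathrm{Av}(T)$ is the same as knowing the components of $T$. The set $\mathrm{cl}(T)$ consists of the pairs inside a component.
- *Linear systems.* Here $U=\mathbb F_2^{r+1}$ consists of the equations in $r$ variables. Each assignment $x$ gives the cut $C_x$ of equations it violates. Then $\mathrm{Av}(T)$ describes the solutions of $T$.

**Definition 2.1 (Deterministic oracle).** An *$(m,W)$-oracle* of size $s$ encodes each $w\in\{0,\dots,W\}^U$ with $|\mathrm{supp}(w)|\le m$ in $s$ bits. Given the encoding and any integer vector $d$ with $0\le d\le w$, its decoder returns $\mathrm{Av}(\mathrm{supp}(w-d))$.

When $W=1$, we write the input as a set $A$ and the query as a subset $F\subseteq A$.

**Definition 2.2 (Randomized tester).** An *$m$-tester* of size $R\ge1$ encodes each set $A$ with $|A|\le m$ in $R$ bits, using a shared random string that is not counted. For every fixed $A$, $F\subseteq A$ and $C\in\mathcal C$, its decoder determines whether $C\cap(A\setminus F)=\emptyset$ with probability at least $2/3$.

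We use the following oracles for simple graphs.

**Proposition 2.3 ([PT26, Theorem 1.1]; [YL26, Theorem 1.1]).** *For simple $n$-vertex graphs, there is a deterministic oracle of $\widetilde O(n\min\{f^{2/5},n^{3/4}\})$ bits that reports the components after any valid set of at most $f$ failures. For unrestricted failures, there is also one of $n^{7/4+o(1)}$ bits with polynomial-time encoding and decoding.*

## 3 Removing the Weights: Proof of Result 1

We state the reduction for an arbitrary base, since Section 5 needs this form.

**Theorem 1.** *Let $q\ge2$ and $J\ge1$ be integers. If a cut system has an $(m,q-1)$-oracle of size $s$, then it has an $(m,q^J-1)$-oracle of size $Js$. A query $d$ is answered with $J$ queries to the original oracle, each supported in $\mathrm{supp}(d)$.*

*Proof.* Write $w=\sum_{j<J}q^jw^{(j)}$ and $d=\sum_{j<J}q^jd^{(j)}$ in base $q$, coordinate by coordinate. Each $w^{(j)}$ is supported in $\mathrm{supp}(w)$. We store the encodings of $w^{(0)},\dots,w^{(J-1)}$.

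For $0\le j\le J$, let
$$T_j=\big\{e\in U:\ \lfloor w_e/q^j\rfloor>\lfloor d_e/q^j\rfloor\big\}.$$
Since $d\le w$, the two floors are equal for every $e\notin T_j$. It follows that
$$\emptyset=T_J\subseteq T_{J-1}\subseteq\dots\subseteq T_0=\mathrm{supp}(w-d).$$
The decoder computes $\mathrm{Av}(T_j)$ for decreasing $j$, starting from $\mathrm{Av}(T_J)=\mathcal C$.

Suppose it knows $\mathrm{Av}(T_{j+1})$, and hence $X=\mathrm{cl}(T_{j+1})$. It forms the query
$$d'_e=\begin{cases}d^{(j)}_e&\text{if } e\notin X,\\ 0&\text{if } e\in X.\end{cases}$$
If $e\notin X$, then $e\notin T_{j+1}$, so $w_e$ and $d_e$ agree on all digits above position $j$. Therefore
$$w^{(j)}_e-d^{(j)}_e=\lfloor w_e/q^j\rfloor-\lfloor d_e/q^j\rfloor\ge0,$$
with strict inequality exactly when $e\in T_j$.

Thus $d'$ is a valid query for $w^{(j)}$, and the set $T=\mathrm{supp}(w^{(j)}-d')$ satisfies $X\cup T=X\cup T_j$. The stored oracle returns $\mathrm{Av}(T)$. By (1),
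$$\mathrm{Av}(X)\cap \mathrm{Av}(T)=\mathrm{Av}(X\cup T_j)=\mathrm{Av}(T_{j+1})\cap \mathrm{Av}(T_j)=\mathrm{Av}(T_j).$$
This completes the step. ∎

**Corollary 3.1 (Multigraphs).** *Multigraphs on $n$ vertices with multiplicities at most $W$ have a deterministic connectivity oracle of*
$$\widetilde O\big(n\min\{f^{2/5},n^{3/4}\}\log(W+1)\big)$$
*bits for deletions that affect at most $f$ distinct vertex pairs. For unrestricted deletions, $n^{7/4+o(1)}\log(W+1)$ bits suffice with encoding and decoding time $\mathrm{poly}(n,\log (W+1))$.*

*Proof.* Apply Theorem 1 with $q=2$ and $J=\lceil\log(W+1)\rceil$ to Proposition 2.3. Each of the $J$ queries contains at most $f$ edges. The decoder represents $\mathrm{Av}(T_j)$ by a partition of the vertices. Testing $e\in X$ means checking whether the endpoints of $e$ lie in one part. Intersecting two families $\mathrm{Av}(\cdot)$ means merging overlapping parts of two partitions. Both take polynomial time. ∎

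**Corollary 3.2 (Hypergraphs).** *Hypergraphs with $n$ vertices and $m$ hyperedges have a deterministic connectivity oracle of $\widetilde O(n^{7/4}\log(m+1))$ bits under arbitrary valid hyperedge failures. With polynomial-time encoding and decoding, $n^{7/4+o(1)}\log(m+1)$ bits suffice.*

*Proof.* Replace each hyperedge by the star joining its smallest vertex to its other vertices. Let $w_e$ count the stars containing the pair $e$, so that $w_e\le m$. The decoder computes the corresponding count $d_e$ for the failed hyperedges. Then $d\le w$, and $\mathrm{supp}(w-d)$ has the same components as the surviving hypergraph. Apply Corollary 3.1. ∎

These two proofs work with any oracle for simple graphs, which gives Result 1.

## 4 Removing the Randomness: Proof of Result 2

**Theorem 2.** *Let $m\ge2$ and $h\ge\max\{\log|\mathcal C|,\log m\}$. If $(U,\mathcal C)$ has an $m$-tester of size $R$, then it has an $(m,1)$-oracle of size*
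$$O\big(R\,(\sqrt{mh}+h)\log^2m+\log\log(|U|+2)\big).$$

### 4.1 The Encoding

Set
$$L=\lceil\log m\rceil+3,\qquad t=\Big\lceil\sqrt{2m\ln(16L\,2^h)}\Big\rceil,\qquad K=\big\lceil18\ln\big(8L\,2^h(m+1)^{2t}\big)\big\rceil .$$
Then $t=O(\sqrt{mh})$ and $K=O(h+t\log m)$.

A *seed* consists of masks $M_1,\dots,M_L\subseteq U$ and of $K$ random strings for the tester. Given $A$, define
$$A_i=A\cap M_1\cap\dots\cap M_i,\qquad b_i(X)=|X\cap M_{i+1}|-|X\setminus M_{i+1}|.$$
Call the seed *good for $A$* if the following hold.

1. $A_L=\emptyset$.
2. $|b_i(C\cap A_i)|\le t$ for all $0\le i<L$ and $C\in\mathcal C$.
3. For all $0\le i<L$, $C\in\mathcal C$ and $Z\subseteq C\cap A_i$ with $|Z|\le2t$, a strict majority of the $K$ testers are correct on the input $A_i$, the deletion set $(C\cap A_i)\setminus Z$ and the cut $C$.

**Lemma 4.1.** *There is a list of $O(m\log(|U|+1))$ seeds that contains a good seed for every $A$ with $|A|\le m$.*

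*Proof.* Fix $A$. Choose the masks uniformly, choose the tester's strings from their distribution, and make all choices independent.

Condition 1 fails with probability at most $m2^{-L}\le1/8$.

Given $A_i$, the value $b_i(C\cap A_i)$ is a sum of at most $m$ independent uniform signs. By Hoeffding's inequality, condition 2 fails with probability at most $2L\,2^he^{-t^2/(2m)}\le1/8$.

Given the masks, condition 3 concerns at most $L\,2^h(m+1)^{2t}$ queries. By Hoeffding's inequality, each lacks a correct majority with probability at most $e^{-K/18}$. So condition 3 also fails with probability at most $1/8$.

A random seed is therefore good for $A$ with probability more than $1/2$. There are at most $(|U|+1)^m$ inputs. As in Newman's argument [New91], a union bound shows that $\lceil m\log(|U|+1)\rceil+1$ independent seeds serve all inputs with positive probability. ∎

Fix such a list. The encoding of $A$ consists of the index of a good seed and the $K$ tester encodings of each of $A_0,\dots,A_{L-1}$. Its size is $LKR+O(\log m+\log\log(|U|+2))$, as required.

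### 4.2 Testing a Cut

Given $F\subseteq A$, the decoder computes $F_i=F\cap M_1\cap\dots\cap M_i$, which equals $F\cap A_i$. It *accepts* a cut $C$ if both of the following tests pass for every $0\le i<L$:

- **(a)** $b_i(C\cap F_i)\le t$.
- **(b)** On the encodings of $A_i$ and the deletion set $C\cap F_i$, a strict majority of the testers report that $C$ is empty.

**Lemma 4.2.** *The decoder accepts $C$ if and only if $C\cap(A\setminus F)=\emptyset$.*

*Proof.* Let $Z_i=C\cap(A_i\setminus F)$. Then $C\cap F_i=(C\cap A_i)\setminus Z_i$ and $Z_{i+1}=Z_i\cap M_{i+1}$.

If $Z_0=\emptyset$, then every $Z_i$ is empty. Test (a) passes by condition 2, and test (b) passes by condition 3.

Conversely, suppose $C$ is accepted. We show by downward induction that every $Z_i$ is empty. Condition 1 gives $Z_L=\emptyset$. If $Z_{i+1}=\emptyset$, then $Z_i$ lies outside $M_{i+1}$, and so
$$b_i(C\cap F_i)=b_i(C\cap A_i)+|Z_i|.$$
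Test (a) and condition 2 give $|Z_i|\le2t$. Condition 3 now applies to the query in test (b), so the majority answer is correct and $Z_i=\emptyset$. ∎

The decoder returns the accepted cuts. This proves Theorem 2.

### 4.3 Concluding the Proof of Result 2

Let $v$ be the VC dimension of $\mathcal C$, and let $S$ be a shattered set of size $\min\{v,m\}$. For each $e\in S$, some cut meets $S$ exactly in $e$. With no deletions, the tester can therefore decide whether $e\in A$, for any $A\subseteq S$. The one-way lower bound for the index problem [KNR99] gives $R=\Omega(\min\{v,m\})$.

If $v\ge m$, we store $A$ explicitly in $O(m\log(|U|+1))=\widetilde O(R)$ bits. Otherwise $v=O(R)$, and hence $v=O(\sqrt{mR})$. The Sauer–Shelah lemma gives $\log|\mathcal C|\le v\log(|U|+1)$, so Theorem 2 yields an $(m,1)$-oracle of size $\widetilde O(R^{3/2}\sqrt m)$.

In both cases, Theorem 1 extends the oracle to weights at most $W$ at the cost of a factor $\lceil\log(W+1)\rceil$. ∎

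## 5 Linear Systems: Proof of Result 3

### 5.1 The Upper Bounds

For each equation $e\in\mathbb F_2^{r+1}$ and each $1\le y\le W$, let $\rho(e,y)$ be an independent uniform bit. Set $\rho(e,0)=0$. Store the vector $\sum_e\rho(e,w_e)\,e$.

After subtracting $\sum_e\rho(e,d_e)\,e$, the decoder holds a uniformly random linear combination of the surviving equations. An assignment that satisfies all survivors satisfies this combination. Any other assignment violates it with probability $1/2$.

Two independent copies give a tester of size $2(r+1)$. With $r+2$ copies, a union bound shows that the entire solution set is correct with probability at least $3/4$. This is the randomized bound.

For the deterministic bound, apply Theorem 2 with $R=2(r+1)$ and $h=r$, and then apply Theorem 1. The resulting size is $O(r^{3/2}\sqrt m\log^2m\cdot\log(W+1))$.

### 5.2 The Hard Instance

**Theorem 3.** *Let $\log(m+1)+2\le r\le m/4$ and $W\ge1$. Any deterministic encoding that decides satisfiability after valid deletions, for systems with at most $m$ distinct equations in $r$ variables and multiplicities at most $W$, uses $\Omega(\sqrt{rm/\log m}\,\log(W+1))$ bits.*

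Set
$$k=\lceil\log(m+1)\rceil,\qquad p=\lfloor r/(k+1)\rfloor\ge1,\qquad N=\lfloor m/(2p)\rfloor\ge1 .$$
Fix $N$ distinct nonzero vectors $v\in\mathbb F_2^k$. We use $p$ blocks of variables, where block $j$ consists of a bit $x_{j,0}$ and a vector $x_j\in\mathbb F_2^k$. Let $E$ consist of the $pN$ equations
$$x_{j,0}+\langle v,x_j\rangle=0 .$$

For an assignment $x$, put $\sigma^x_e=+1$ if $x$ violates $e$, and $\sigma^x_e=-1$ otherwise. For uniform $x$, these signs have three properties.

- The sign vectors of different blocks are independent.
- Flipping $x_{j,0}$ negates all signs in block $j$.
- For distinct $e,e'$ in one block, $\mathbb E[\sigma^x_e\sigma^x_{e'}]=0$.

Let $\mathcal C_E$ be the family of cuts $\{e\in E:\sigma^x_e=+1\}$.

**Lemma 5.1.** *An encoding of size $s$ as in Theorem 3 gives an $(|E|,W)$-oracle of size $s$ for $(E,\mathcal C_E)$.*

*Proof.* To the input $w$, add one copy of each of the equations $z=0$ and $z=1$, for every variable $z$ in the blocks. These equations are not in $E$, and the number of distinct equations is at most $pN+2r\le m$.

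To test an assignment $x$, delete $d$ together with the added equations that $x$ violates. The remaining added equations force the assignment $x$ on the blocks. So the system is satisfiable exactly when $x$ satisfies $\mathrm{supp}(w-d)$. The decoder tries every $x$. ∎

**Lemma 5.2.** *Suppose an oracle for $(E,\mathcal C_E)$ gives the same encoding to $w\ne w'$. Then there is no $x$ with $\sigma^x_e(w_e-w'_e)\ge0$ for all $e\in E$.*

*Proof.* Suppose such an $x$ exists. Exchanging $w$ with $w'$ and flipping every $x_{j,0}$ preserves the condition. We may therefore assume that $w_e>w'_e$ for some $e$, and then $x$ violates this equation.

The coordinatewise minimum $d=\min(w,w')$ is a valid query for both inputs. Every equation in $\mathrm{supp}(w'-d)$ has sign $-1$, so $x$ satisfies all of them. But $x$ violates an equation in $\mathrm{supp}(w-d)$. The two inputs thus require different answers to the same query. ∎

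### 5.3 A Fourier Bound for Large Weights

Put $\lambda=1/(5\sqrt N)$.

**Lemma 5.3.** *Let $Y\ge1$ and $Q\ge \max\{2,|E|^2Y\}$ be integers. Every $(|E|,Q-1)$-oracle for $(E,\mathcal C_E)$ has size at least $\lambda|E|\log Y-p-5$.*

*Proof.* Let $s$ be the size of the oracle. Some encoding is shared by a set $\mathcal A\subseteq\{0,\dots,Q-1\}^E$ with $|\mathcal A|\ge2^{-s}Q^{|E|}$. Define
$$P(\theta)=\Big|\sum_{w\in\mathcal A}e^{i\langle w,\theta\rangle}\Big|^2 .$$
Throughout, $\mathbb E_\theta$ denotes the average over $[-\pi,\pi]^E$.

**Step 1: a one-sided test function.** For real $\alpha$, let
$$\Lambda(\alpha)=\sum_{y=1}^Y\frac{e^{iy\alpha}}y=c(\alpha)+i\,g(\alpha),$$
where $c$ is real and even, and $g$ is real and odd. For an assignment $x$, define
$$\Phi_x(\theta)=\prod_{e\in E}\exp\big(\lambda\Lambda(\sigma^x_e\theta_e)\big).$$

The function $\exp(\lambda\Lambda(\alpha))$ has an absolutely convergent Fourier series with only nonnegative frequencies and with constant term 1. Hence $\widehat\Phi_x(0)=1$, and $\widehat\Phi_x(z)=0$ unless $\sigma^x_ez_e\ge0$ for all $e$. By Lemma 5.2, only pairs with $w=w'$ contribute to the following sum:
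$$\mathbb E_\theta[P\,\Phi_x]=\sum_{w,w'\in\mathcal A}\widehat\Phi_x(w-w')=|\mathcal A|. \tag{2}$$

**Step 2: averaging over assignments.** We first check that $|g(\alpha)|\le1+\pi<5$. By symmetry, take $0<\alpha\le\pi$. The terms with $y\le1/\alpha$ contribute at most 1 in absolute value, since $|\sin y\alpha|\le y\alpha$. Any sum of consecutive values of $\sin y\alpha$ has absolute value at most $1/\sin(\alpha/2)\le\pi/\alpha$. By Abel summation, the terms with $y>1/\alpha$ contribute at most $\pi$.

Let $\Gamma(\theta)=\exp(\lambda\sum_ec(\theta_e))$, which is positive and does not depend on $x$. The blocks are independent and their signs are symmetric, so
$$\mathbb E_x\,\Phi_x(\theta)=\Gamma(\theta)\prod_{j=1}^p\mathbb E_x\cos\Big(\lambda\sum_{e\in\text{block }j}\sigma^x_e\,g(\theta_e)\Big).$$
The signs in a block are uncorrelated. Since $\cos u\ge1-u^2/2$, each factor in the product is at least $1-25\lambda^2N/2=1/2$. Averaging (2) over $x$ and using $P\ge0$ gives
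$$|\mathcal A|\ge2^{-p}\,\mathbb E_\theta[P\,\Gamma]. \tag{3}$$

**Step 3: a collision probability.** Let $H=\sum_{y\le Y}1/y\ge\ln Y$. Define a random vector $Z\in\mathbb Z^E$ by
$$Z_e=\sum_{y=1}^Y y\,(\xi^+_{e,y}-\xi^-_{e,y}),$$
where the $\xi^\pm_{e,y}$ are independent Poisson variables of mean $\lambda/(4y)$. The characteristic function of $Z_e$ is $\exp\big(\tfrac\lambda2(c(\alpha)-H)\big)$.

Let $V=w+Z$, where $w$ is uniform in $\mathcal A$ and independent of $Z$. Then
$$\big|\mathbb E\,e^{i\langle V,\theta\rangle}\big|^2=|\mathcal A|^{-2}e^{-\lambda H|E|}\,P(\theta)\,\Gamma(\theta).$$
Parseval's identity gives
$$\mathbb E_\theta[P\,\Gamma]=|\mathcal A|^2e^{\lambda H|E|}\sum_{u\in\mathbb Z^E}\Pr[V=u]^2. \tag{4}$$

Put $\Delta=|E|Y$ and $B=\{-\Delta,\dots,Q-1+\Delta\}^E$. We have $\mathbb E|Z_e|\le\lambda Y/2\le Y/2$. By Markov's inequality and a union bound, $\Pr[V\in B]\ge1/2$. Also,
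$$|B|=(Q+2\Delta)^{|E|}\le Q^{|E|}\exp(2\Delta|E|/Q)\le e^2Q^{|E|}.$$
By Cauchy–Schwarz, the sum in (4) is at least $1/(4e^2Q^{|E|})$.

Combining this with (3) and (4), and using $4e^2<32$, we obtain
$$2^{-s}\le\frac{|\mathcal A|}{Q^{|E|}}\le2^{p+5}\,Y^{-\lambda|E|}.$$
Taking logarithms proves the lemma. ∎

### 5.4 Concluding the Proof of Theorem 3

Let $s$ be the size of the encoding, and put $q=W+1$. By Lemma 5.1 and Theorem 1, the system $(E,\mathcal C_E)$ has an $(|E|,q^J-1)$-oracle of size $Js$ for every $J\ge1$.

For large $J$, apply Lemma 5.3 with $Q=q^J$ and $Y=\lfloor q^J/|E|^2\rfloor$. This gives
$$Js\ge\lambda|E|\log\big\lfloor q^J/|E|^2\big\rfloor-p-5 .$$
Divide by $J$ and let $J\to\infty$. The additive terms vanish, leaving
$$s\ge\lambda|E|\log q=\frac{p\sqrt N}{5}\,\log(W+1).$$
Finally, $N\ge m/(4p)$ and $p\ge r/(2(k+1))$, so $p\sqrt N\ge\sqrt{rm/(8(k+1))}$. Since $k=O(\log m)$, this proves Theorem 3 and completes the proof of Result 3. ∎

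## References

- **[AGM12]** K. J. Ahn, S. Guha and A. McGregor. Analyzing graph structure via linear measurements. SODA 2012.
- **[CGR+25]** Y. Cherapanamjeri, S. Garg, N. Rajaraman, A. Sekhari and A. Shetty. The space complexity of learning-unlearning algorithms. COLT 2025.
- **[Del73]** P. Delsarte. An algebraic approach to the association schemes of coding theory. Philips Research Reports Supplements 10, 1973.
- **[DP20]** R. Duan and S. Pettie. Connectivity oracles for graphs subject to vertex failures. SIAM Journal on Computing, 2020.
- **[GKK+23]** B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, A. Sekhari and C. Zhang. Ticketed learning-unlearning schemes. COLT 2023.
- **[KKP27]** Khanna, Konrad and Putterman. SODA 2027, as cited in [PT26].
- **[KNR99]** I. Kremer, N. Nisan and D. Ron. On randomized one-round communication complexity. Computational Complexity, 1999.
- **[KPS26]** Khanna, Putterman and Sudan. Reference 7 of [YL26].
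- **[New91]** I. Newman. Private vs. common random bits in communication complexity. Information Processing Letters, 1991.
- **[PT26]** M. Parter and E. Tzalik. Deterministic fault-tolerant connectivity oracles with subquadratic space. arXiv:2611.06857, 2026.
- **[YL26]** Z. Yao and S. Liu. Polynomial-time decoding of deterministic connectivity sketches under arbitrary valid edge deletions. arXiv:2612.25880, 2026.
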